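\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbf H}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\RigDA}{RigDA}
\DeclareMathOperator{\Rig}{Rig}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Mod}{Mod}
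\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lemma1}{Lemma}[section]
\newtheorem{question1}[lemma1]{Question}

\begin{document}

\title[Finite-dimensional models for rigid-analytic cohomology]{Finite-dimensional Galois models for the \'etale cohomology of rigid-analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper rigid-analytic space over an arbitrary non-archimedean field $K$, and let $\ell\neq \operatorname{char}K$ be a prime. We show that the $\ell$-adic cohomology complex of $X$, with its Galois action, is represented by a bounded complex of finite-dimensional continuous representations. Petrov and Zavyalov expected such a lift to exist. The prime $\ell$ may equal the residue characteristic. Over topologically finitely generated $p$-adic fields, the lift is functorial and is an $E_\infty$-algebra.

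For $\ell=p$, the proof rests on an exactness theorem for Galois-finite vectors in modules over the period ring $B_e$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We prove three results about the Galois action on the \'etale cohomology \emph{complex} of a rigid-analytic space. The first writes this complex in terms of finite-dimensional representations, over every non-archimedean ground field. The second does so functorially and multiplicatively over topologically finitely generated $p$-adic fields. The third is a statement about period rings, needed for $p$-adic coefficients. We take them in turn.

\subsection{Finite models}

Let $K$ be a non-archimedean field with completed algebraic closure $C$ and absolute Galois group $G$. The complex $\RG(X_C,\Q_\ell)$ of a rigid-analytic $K$-variety $X$ is an object of the derived category $\D(G)$ of continuous $\Q_\ell$-linear $G$-modules (see Section~\ref{s:term}). There is a functor
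\[
\iota\colon \D^b(\Rep G)\to \D(G)
\]
from the derived category of finite-dimensional continuous representations. A \emph{finite model} of $M\in\D(G)$ is an object $N\in \D^b(\Rep G)$ with an isomorphism $\iota N\simeq M$.

Finite-dimensionality of the groups $\rH^i(M)$ does not guarantee a finite model. These groups are glued by classes in continuous cohomology of degree $\geq 2$, which need not be Yoneda classes of finite-dimensional representations. For schemes of finite type over any field, finite models exist by the basic lemma of Beilinson and Nori \cite{Bei87,Nor02}. Petrov and Zavyalov expect the same for smooth proper rigid-analytic varieties over every non-archimedean field of characteristic $\neq\ell$ \cite[Remark 4.4(2)]{PZ}. We construct these models.

\begin{thm}\label{intro-1}(Theorem~\ref{thm:mixed} and Theorem~\ref{thm:invertible}) Let $K$ be a non-archimedean field, $\ell\neq\operatorname{char}K$ a prime, and $X$ a smooth proper rigid-analytic $K$-variety. Then $\RG(X_C,\Q_\ell)$ has a finite model. Moreover:
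\begin{enumerate}
\item if $K$ has mixed characteristic, the conclusion holds for every proper $X$;
\item if $\ell$ is invertible in $\cO_K$, it holds for every smooth, separated, quasi-compact $X$.
\end{enumerate}
\end{thm}

Taking the image of $G$ acting on the terms of a finite model gives the following.

\begin{cor} In each case of Theorem~\ref{intro-1}, the complex $\RG(X_C,\Q_\ell)$ is inflated from an $\ell$-adic Lie quotient of $G$.
\end{cor}

\begin{rmk} When $K$ is a finite extension of $\Q_p$, Theorem~\ref{intro-1} was known for a reason unrelated to geometry. The functor $\iota$ is then fully faithful, by \cite[Lemma 4.3]{PZ} and, for $\ell=p$, earlier work of Emerton--Kisin cited there. The proof in \cite{PZ} uses local Tate duality. Full faithfulness fails for general absolute Galois groups, by an example of Scavia recorded in \cite[Remark 4.4(2)]{PZ}. Theorem~\ref{intro-1} applies, for instance, to the fiber of a proper family at any Berkovich point of its base.
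\end{rmk}

If $\ell$ is invertible in $\cO_K$, we apply the basic lemma to the nearby cycles on a special fiber. This is short, given the formalism of Hansen--Zavyalov \cite{HZ}. The method is unavailable when $\ell=p$ is the residue characteristic, since even a disc then has infinite-dimensional cohomology. Most of the paper concerns this case.

\subsection{Functoriality}

A non-archimedean extension of $\Q_p$ is \emph{topologically finitely generated} if it has a dense subfield which is finitely generated over $\Q_p$. Every proper rigid-analytic variety in mixed characteristic is defined over such a field (Lemma~\ref{lemma:descent}).

\begin{thm}\label{intro-2}(Theorem~\ref{thm:functorial}) Let $K$ be topologically finitely generated over $\Q_p$, and let $\ell$ be any prime. There is a contravariant functor $X\mapsto N(X)$ from smooth proper rigid-analytic $K$-varieties to $E_\infty$-algebras in $\D^b(\Rep G)$, together with a functorial isomorphism of $E_\infty$-algebras $\iota N(X)\simeq \RG(X_C,\Q_\ell)$.
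\end{thm}

Over other fields, our models involve the choice of a field of definition or of a formal model. We do not compare different choices.

\subsection{Finite vectors in period rings}

Let $\ell=p$. Call $V\in\Rep G$ \emph{Tate-filtered} if $V\otimes C$ is a successive extension of semilinear representations $C(n)$. Let $\Phi^0(E)$ be the universal ind-object of Tate-filtered representations mapping to a $G$-module $E$. Let $\Phi^i$ be the derived functors, defined in Section~\ref{s:Phi}.

\begin{thm}\label{intro-3}(Proposition~\ref{prop:C} and Lemma~\ref{lemma:HN}) Let $K$ be topologically finitely generated over $\Q_p$.
\begin{enumerate}
\item We have $\Phi^i(C)=0$ for all $i>0$.
\item If $V$ is Tate-filtered and $D\subset V\otimes B_e$ is a $G$-stable $B_e$-submodule which is free of finite rank, then $\Phi^1(D)=0$.
\end{enumerate}
\end{thm}

Part (1) uses Tate's normalized traces \cite{Tate}, over fields which may have defect extensions. Galois cohomology of $C$ over general valued fields has also been studied by T.\,He \cite{He}. Part (2) uses the Harder--Narasimhan filtration on the Fargues--Fontaine curve. For finite extensions of $\Q_p$, the idea of reaching period modules from finite-dimensional representations goes back to Fontaine \cite{Fon03} and Berger \cite{Ber08}.

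To deduce Theorem~\ref{intro-2}, put $M=\RG(X_C,\Q_p)$ and write
\[
M=\operatorname{fib}\big(M\otimes B_e\to M\otimes B_\dR/B_\dR^+\big).
\]
By part (1), the derived finite vectors of the target have the expected cohomology. The source depends only on the rigid motive of $X$, because overconvergent discs are acyclic for $B_e$. Rigid motives are generated by algebraic ones, and a connectivity theorem of Ayoub \cite{Ayo20} lets us extend Nori's construction to them, with coefficients in $\Phi^0(B_e)$. Part (2) computes the cohomology of the resulting complex. Both models are infinite-dimensional, but the fiber of the map between them is a finite model of $M$.

\subsection{Terminology}\label{s:term}

A \emph{non-archimedean field} is complete for a non-trivial valuation of rank one, and $k$ denotes its residue field. Derived categories are stable $\infty$-categories. ``Monoidal'' means symmetric monoidal, and ``algebra'' means $E_\infty$-algebra. We suppress the usual cardinal cutoffs.

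As in \cite{PZ}, $\D(G)$ is the derived category of $\Q_\ell$-modules on the site of profinite $G$-sets. A \emph{$G$-module} is an object of its heart. Cohomology of $G$-modules commutes with filtered colimits, and on Banach representations it is continuous cohomology. Exact sequences of Banach representations are exact as sequences of $G$-modules.

For a rigid-analytic $K$-variety $X$ and a $v$-sheaf of $\Q_\ell$-modules $\mathbb F$ on $\Spd K$, define $\HH(X,\mathbb F)\in \D(G)$ by
\[
T\mapsto \RG_v\big(X^\diamond\times_{\Spd K}(\underline T\times \Spd C)/G,\ \mathbb F\big).
\]
For $X$ quasi-compact and separated, $\HH(X,\Q_\ell)$ is $\RG(X_C,\Q_\ell)$ with its Galois action \cite[\S14]{Sch17}.

We use the universal property of $\D^b(\mathcal A)$ \cite[\S7.4]{BCKW}. A functor from an abelian category $\mathcal A$ to a stable $\infty$-category which takes short exact sequences to fiber sequences extends uniquely to $\D^b(\mathcal A)$. The same holds monoidally if $\mathcal A$ has an exact tensor product.

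\section{Finite vectors}\label{s:finite}

Throughout Sections~\ref{s:finite} and~\ref{s:Be}, the field $K$ is topologically finitely generated over $\Q_p$, and $v(p)=1$.

\subsection{Derived finite vectors}\label{s:Phi}

If $\ell=p$, let $\T\subset\Rep G$ be the full subcategory of Tate-filtered representations. If $\ell\ne p$, let $\T=\Rep G$. In both cases, $\T$ is stable under subquotients, extensions, tensor products and duals.

Put $\R=\Ind\D^b(\T)$. Its $t$-structure is right complete, with heart $\Ind \T$. In particular, a bounded below object of $\R$ lies in $\D^b(\T)$ if its cohomology objects lie in $\T$ and almost all vanish. The functor $\iota$ extends to a $t$-exact, colimit-preserving monoidal functor $\iota\colon\R\to\D(G)$.

\begin{defn} We let $\Phi\colon \D(G)\to\R$ be the right adjoint of $\iota$. For a $G$-module $E$, we put $\Phi^i(E)=\rH^i(\Phi E)$.
\end{defn}

The functor $\Phi$ is lax monoidal and left $t$-exact, and $\Phi(V\otimes E)=V\otimes\Phi E$ for $V\in\T$.

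\begin{lemma}\label{lemma:Phi}
\begin{enumerate}
\item The functors $\Phi^i$ commute with filtered colimits.
\item For $V\in\T$, we have $\Phi^0(V)=V$ and $\Phi^1(V)=0$.
\item Let $\Q_\ell\to\Lambda$ be an injection in $\Ind\T$. If $\rH^i(G,V\otimes\Lambda\otimes E)=0$ for all $V\in \T$, then $\Phi^i(E)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
View $\Ind\T$ as the category of additive sheaves on $\T$ for the topology of surjections. For $N\in\R$, the object $\rH^i(N)$ is the sheafification of $V\mapsto \Hom(V,N[i])$. This follows from the calculus of fractions when $N\in\D^b(\T)$, and it passes to filtered colimits. Hence $\Phi^i(E)$ is the sheafification of
\[
V\mapsto \Ext^i_{\D(G)}(V,E)=\rH^i(G,V^\vee\otimes E).
\]
This gives (1) and the first half of (2). A class in $\Ext^1(W,V)$ with $W\in\T$ defines an extension $W'\in\T$, and it is killed by $W'\to W$. This finishes (2).

In (3), a class in $\rH^i(G,V^\vee\otimes E)$ dies in $\rH^i(G,V^\vee\otimes U\otimes E)$ for some finite-dimensional $\Q_\ell\subset U\subset\Lambda$. It is therefore killed by the surjection $V\otimes U^\vee\to V$.
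\end{proof}

\subsection{Towers of $p$-power roots}

From here to the end of Section~\ref{s:finite}, we take $\ell=p$. We first show that a tower of $p$-power roots is either almost unramified or has bounded normalized traces. No assumption on the value group, the residue field or the defect is needed.

\begin{lemma}\label{lemma:Tate} Let $L\supset \Q_p(\mu_{p^2})$ be a non-archimedean field, and let $a\in L^\times$. Assume that $\mu_{p^\infty}\subset L$ or that $a$ is a primitive $p^2$-th root of unity. Choose compatible roots $a_n=a^{1/p^n}$. Put $L_n=L(a_n)$ and $\Gamma=\Gal(\bigcup L_n/L)$, and let $L_\infty$ be the completion of $\bigcup L_n$. Let $\psi\colon\Gamma\to 1+p^2\Z_p$ be a continuous character. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\rH^i(\Gamma,L_\infty(\psi))=0$ for $i>0$;
\item[(b)] $\Gamma\simeq \Z_p$, $\psi=1$, and $\RG(\Gamma,L)\to\RG(\Gamma,L_\infty)$ is an isomorphism.
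\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gamma$ is trivial or isomorphic to $\Z_p$. We assume the latter, and write $\gamma$ for the $\psi$-twisted action of a generator. The cohomology is computed by $\gamma-1$. Put $\tau=1/(p-1)$ and
\[
d_n=\sup_{b\in L_{n-1}} v(a_n-b)-v(a_n)\in[0,\infty].
\]

{\it Step 1. If $d_n\geq\tau$ for all $n$, then (a) holds.} Suppose that $L_n\neq L_{n-1}$. For $b\in L_{n-1}$, the element $(a_n-b)^{p-1}/(pa_n^{p-1})$ has trace $1$ over $L_{n-1}$. For any $\epsilon>0$, we can choose $b$ so that its valuation exceeds $-\epsilon$. Taking products, we see that the trace of $\cO_{L_n}$ over $L$ contains $p$ for all $n$.

Hence $p$ kills $\rH^1(\Gamma,\cO_{L_\infty}(\psi)/p^2)$. This means that $p\cO_{L_\infty}\subset(\gamma-1)\cO_{L_\infty}+p^2\cO_{L_\infty}$. By successive approximation, $\gamma-1$ is surjective on $L_\infty$.\smallskip

{\it Step 2. Estimates at a level with $\kappa_n:=\tau-d_n>0$.} Let $\sigma$ generate $\Gal(L_n/L_{n-1})$, with $\sigma a_n=\zeta a_n$. We claim that
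\begin{equation}\label{eq:sigma}
v(\sigma h-h)\geq v(h)+\kappa_n\qquad (h\in L_n).
\end{equation}
Write $h\neq0$ as a polynomial in $a_n$ of degree $<p$ over $L_{n-1}$. Its splitting field $L'$ has degree prime to $p$ over $L_{n-1}$. For $b\in L'$, averaging over $\Gal(L'L_n/L_n)$ gives $v(a_n-b)\leq v(a_n)+d_n$. Extend $\sigma$ by the identity on $L'$. Then $\sigma$ multiplies each factor $a_n-b$ of $h$ by $1+(\zeta-1)a_n/(a_n-b)$, which is $1$ up to valuation $\geq\kappa_n$. This proves \eqref{eq:sigma}.

Each operator $\sigma-\zeta^i$ therefore raises valuations by at least $\kappa_n$. So the trace $\prod_{i\neq0}(\sigma-\zeta^i)$ raises them by at least $(p-1)\kappa_n$. Likewise, the projector
\[
\prod_{i\neq j}\frac{\sigma-\zeta^i}{\zeta^j-\zeta^i}\colon L_n\to L_{n-1}a_n^j
\]
lowers them by at most $(p-1)d_n$.\smallskip

{\it Step 3. If $d_m<\tau$, then $d_n<\tau$ for all $n\geq m$, and $\sum_{n\geq m} d_n<\infty$.} Suppose that $\kappa_n>0$. Let $b\in L_n^\times$ and $0<\delta\leq\tau$ satisfy $v(a_{n+1}/b-1)\geq\delta$. Then $a_n=b^p(1+w)$ with $v(w)\geq p\delta$. Choose $\eta\in L$ with $\eta^p=\zeta$, and put $x=\eta b/\sigma(b)$. We have
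\[
x^p=\frac{1+\sigma w}{1+w},\qquad \mathrm N_{L_n/L_{n-1}}(x)=\zeta.
\]
By \eqref{eq:sigma}, $v(x^p-1)\geq p\delta+\kappa_n$. Multiplying $x$ by a suitable $p$-th root of unity, which does not change its norm, we get $v(x-1)\geq\delta':=\delta+\kappa_n/p$.

Now $\mathrm N(x)-1$ is the sum of $\mathrm N(x-1)$ and of traces of non-empty products of conjugates of $x-1$. Thus
\[
\tau=v(\zeta-1)\geq\min\big(p\delta',\ \delta'+(p-1)\kappa_n\big).
\]
With $c=p-1+1/p>1$, this says that $\delta\leq\max(d_n/p,\ \tau-c\kappa_n)$. Since the right side is smaller than $\tau$, we obtain
\[
d_{n+1}\leq d_n/p\quad\text{or}\quad \kappa_{n+1}\geq c\kappa_n.
\]
The sequence $\kappa_n$ is thus non-decreasing. It is bounded by $\tau$, so the second alternative occurs only finitely often. The claim follows.\smallskip

{\it Step 4. Conclusion when $d_m<\tau$.} Put $W_n=\bigoplus_{j=1}^{p-1}L_{n-1}a_n^j$ for $n>m$. By Steps 2 and 3, the normalized traces and the projectors above are uniformly bounded. Hence $L_\infty$ is the completed direct sum of $L_m$ and the $W_n$.

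Let $e=[L_{n-1}:L]$. On the summands of $W_n$, the operator $\gamma^e$ acts by primitive $p$-th roots of unity multiplied by an element of $1+p^2\Z_p$. So $\gamma^e-1$ is invertible on $W_n$, with inverse bounded independently of $n$. The same then holds for $\gamma-1$, because $\gamma$ is an isometry. It follows that $\RG(\Gamma,L_\infty(\psi))=\RG(\Gamma,L_m(\psi))$.

If $\psi\neq1$, then $\psi$ has infinite order and this complex vanishes. If $\psi=1$, it equals $\RG(\Gamma,L)$.
\end{proof}

\subsection{Acyclicity of $C$}

\begin{prop}\label{prop:C} We have $\Phi^i(C)=0$ for all $i>0$.
\end{prop}
\begin{proof}
Choose non-zero $t_1,\dots,t_d\in\cO_K$ generating a dense subfield over $\Q_p$. Let $K_i$ be the completion of
\[
K(\mu_{p^\infty},t_1^{1/p^\infty},\dots,t_i^{1/p^\infty}),\qquad 0\leq i\leq d.
\]
Let $\Delta_i$ be the Galois group of this extension of $K$, and let $\Gamma_i=\ker(\Delta_i\to\Delta_{i-1})$ for $i\geq1$. The field $K_d$ is a completed residue field of the perfectoid polydisc over $\Q_p^{\mathrm{cyc}}$, so it is perfectoid \cite[Corollary 6.7]{Sch12}. By almost purity, $\RG(G_{K_d},C)=K_d$.

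Let $U_0$ be the extension of $\Q_p$ by $\Q_p$ given by the logarithm of the cyclotomic character. For $i\geq1$, let $U_i$ be the extension of $\Q_p(-1)$ by $\Q_p$ given by the Kummer class of $t_i$. Put $\Lambda_i=\colim_m\operatorname{Sym}^mU_i$. This is a polynomial ring in one variable. We prove by induction on $i$ that
\begin{equation}\label{eq:ind}
\rH^{j}\big(\Delta_i,\ K_i(n)\otimes\Lambda_0\otimes\dots\otimes\Lambda_i\big)=0\qquad (j>0,\ n\in\Z).
\end{equation}

For $i=0$, we may restrict to the open subgroup fixing $L=K(\mu_{p^2})$, and apply Lemma~\ref{lemma:Tate}. In case (a), filter $\Lambda_0$ by degree. In case (b), the same filtration lets us replace $K_0(n)\otimes\Lambda_0$ by $L\otimes\Lambda_0$. A generator $\gamma$ acts on this polynomial ring by a non-zero translation. So $\gamma-1$ is surjective, with kernel $L$.

For $i\geq1$, apply the same reasoning to $L=K_{i-1}$. We have $K_i^{\Gamma_i}=K_{i-1}$ by the Ax--Sen--Tate theorem. We find that $\RG(\Gamma_i,K_i\otimes\Lambda_i)$ lies in degree $0$. In case (b), it is $K_{i-1}$. In case (a), it has an exhaustive $\Delta_{i-1}$-stable filtration with graded pieces $K_{i-1}(-m)$, $m\geq0$. The Hochschild--Serre spectral sequence and the induction hypothesis give \eqref{eq:ind}.

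Put $\Lambda=\Lambda_0\otimes\dots\otimes\Lambda_d$. We have shown that $C(n)\otimes\Lambda$ has no higher $G$-cohomology. The same is then true of $V\otimes C\otimes\Lambda$ for $V\in\T$, and Lemma~\ref{lemma:Phi}(3) applies.
\end{proof}

\subsection{Modules over $B_e$}\label{s:modules}

For a perfectoid space $S$ over $K$, let $\FF_S$ be the relative Fargues--Fontaine curve, with the divisor $\infty$ defined by $S$. Put
\[
\BB(S)=\colim_n\rH^0\big(\FF_S,\cO(n\infty)\big)
\]
for affinoid $S$. This defines a $v$-sheaf of $\Q_p$-algebras. The quotient $\BB/\Q_p=\BB_\dR/\BB_\dR^+$ has an exhaustive filtration with graded pieces $\widehat\cO(-n)$, $n\geq1$ (see \cite[\S II.2]{FS}).

We write $B$, $B_\dR^+$, $B_\dR$ and $Q=B/\Q_p$ for the corresponding $G$-modules. The underlying ring of $B$ is $B_e$, which is a principal ideal domain \cite{FF}. We put $B_0=\Phi^0(B)$, a commutative ring in $\Ind\T$.

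\begin{lemma}\label{lemma:Q} We have $\Phi^i(Q)=0$ for $i>0$, and $\Phi^1(B)=0$. The sequence $0\to\Q_p\to B_0\to\Phi^0(Q)\to0$ is exact.
\end{lemma}
\begin{proof}
The first claim follows from Proposition~\ref{prop:C} and Lemma~\ref{lemma:Phi}(1). The others follow from the long exact sequence and the vanishing of $\Phi^1(\Q_p)$.
\end{proof}

We call a $G$-module over $B$ \emph{free} if it is free of finite rank after the action is forgotten. Kernels and images of maps between free modules are free. Indeed, we can put the matrix in Smith normal form, and non-zero elements of $B_e$ act injectively on the sheaf $B$.

\begin{lemma}\label{lemma:HN} Let $V\in\T$, and let $D\subset V\otimes B$ be a free submodule. Then $\Phi^1(D)=0$.
\end{lemma}
\begin{proof}
Glue $D$ with the lattice $(D\otimes_{B_e}B_\dR)\cap(V\otimes B_\dR^+)$. We get a $G$-equivariant vector bundle $\mathcal E$ on $\FF_C$ whose fiber at $\infty$ embeds in $V\otimes C$. Its Harder--Narasimhan filtration is $G$-stable, and induces a filtration of $D$ with free graded pieces. It suffices to show that $\Phi^1(D')=0$ for the piece $D'$ attached to a semistable subquotient $\mathcal F$ of slope $\lambda$.

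Give $\cO(\lambda)$ the equivariant structure coming from the standard simple $\varphi$-module over $\Q_p$. Its fiber at $\infty$ is a sum of copies of $C$. A filtration of the right degree on a simple $\varphi$-module is weakly admissible, hence admissible \cite{CF}. So $\cO(\lambda)$ restricts away from $\infty$ to $V_\lambda\otimes B$, for a crystalline representation $V_\lambda$ of $G_{\Q_p}$. In particular, $V_\lambda\in\T$.

By the classification of vector bundles \cite{FF}, we have $\mathcal F\otimes\cO(\lambda)^\vee=V'\otimes\cO$, where $V'$ is the space of global sections. The action on $V'$ is continuous, since $V'$ is a finite-dimensional stable subspace of $D'\otimes V_\lambda^\vee$. Taking fibers at $\infty$ shows that $V'\in\T$.

Finally, $\cO$ is an equivariant direct summand of $\cO(\lambda)^\vee\otimes\cO(\lambda)$. Hence $D'$ is a direct summand of $V'\otimes V_\lambda\otimes B$, on which $\Phi^1$ vanishes by Lemma~\ref{lemma:Q}.
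\end{proof}

A $B_0$-module in $\R$ is \emph{perfect} if it lies in the thick subcategory generated by the $V\otimes B_0$, $V\in\T$. These are the compact modules. We abbreviate $\iota N\otimes_{\iota B_0}B$ to $N_B$.

\begin{prop}\label{prop:perfect} For a perfect $B_0$-module $N$, the natural map $\rH^j(N)\to\Phi^0\big(\rH^j(N_B)\big)$ is an isomorphism for all $j$.
\end{prop}
\begin{proof}
{\it Step 1. Reduction to a complex of induced modules.} Suppose that $N$ lies in degrees $\leq n$. Then $\rH^n(N)$ is a finitely generated $B_0$-module, because $N$ is compact. Choose a map $V\to\rH^n(N)$ generating it, with $V\in\T$. After replacing $V$ by a representation surjecting onto it, this map lifts to $V\otimes B_0[-n]\to N$. The cone is perfect and lies in degrees $\leq n-1$.

Repeating this, we find a map $P\to N$ whose cone lies in degrees $<j-1$, where $P$ has a finite decreasing filtration with $i$-th graded piece $V^i\otimes B_0[-i]$. As $(-)_B$ is right $t$-exact, we may replace $N$ by $P$.\smallskip

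{\it Step 2. The case of $P$.} The cohomology of $P$ is that of a cochain complex $V^\bullet\otimes B_0$. The cohomology of $P_B$ is that of $D^\bullet=V^\bullet\otimes B$, and $V^\bullet\otimes B_0=\Phi^0(D^\bullet)$.

Let $Z^i$ and $I^i$ be the cocycles and coboundaries in $D^i$. They are free, so $\Phi^1$ kills them by Lemma~\ref{lemma:HN}. Thus $\Phi^0$ preserves the exactness of
\[
0\to Z^i\to D^i\to I^{i+1}\to0\quad\text{and}\quad 0\to I^i\to Z^i\to \rH^i(D^\bullet)\to0,
\]
which proves the claim.
\end{proof}

\section{Cohomology with coefficients in $B_e$}\label{s:Be}

Our aim here is to turn overconvergent cohomology with coefficients in $\BB$ into a realization of rigid motives. Closely related theories appear in the work of Le Bras--Vezzani \cite{LBV} and Bosco \cite{Bos}. We give a direct construction, since we need the Galois action over fields that are not discretely valued.

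We allow $\ell\neq p$ again. In that case, we put $\BB=\Q_\ell$, so that $B=B_0=\Q_\ell$.

\subsection{Discs}

\begin{lemma}\label{lemma:disc} Let $\pi_r\colon \mathbf D_r^\diamond\to\Spd C$ be the closed disc of radius $r\in|C^\times|$. For every $r_0\in|C^\times|$, the map
\[
\BB\to\colim_{r>r_0}\mathrm R\pi_{r*}\BB
\]
of complexes of $v$-sheaves is an isomorphism.
\end{lemma}
\begin{proof}
For $\ell\neq p$, each disc is acyclic \cite{Hub}. We assume that $\ell=p$, and compute with $q$-differences, as in \cite{BMS}.\smallskip

{\it Step 1. Period rings.} Let $\epsilon\in C^\flat$ be a compatible system of primitive $p$-power roots of unity. Put $q=[\epsilon]$, $\mu=q-1$ and $\xi=\mu/\varphi^{-1}(\mu)$. Consider the norms
\[
\Big|\sum[x_n]p^n\Big|_\rho=\sup_n|x_n|\rho^n.
\]
Then $|\varphi^j(\xi)|_\rho=\max(\rho,p^{-p^j})$, and the zero of $\varphi^j(\xi)$ lies at radius $p^{-p^j}$.

Fix $a\in p^\Q$ with $p^{-p}<a<p^{-1}$, and put $I=[a,a^{1/p}]$ and $J=[a,a]$. Let $\BB_I$ and $\BB_J$ be the sheaves of functions on the corresponding annuli. They are acyclic on affinoid perfectoid spaces, and
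\[
\BB=\operatorname{fib}\big(\BB_I[1/\xi]\xrightarrow{1-\varphi}\BB_J[1/\xi]\big)
\]
by \cite[\S II.2]{FS}. So it suffices to prove the lemma for $\BB_H[1/\xi]$ with $H\in\{I,J\}$.

In $\BB_H$, the element $\varphi^{-1}(\mu)$ is a unit. Up to a unit of $W(\cO_{C^\flat})$, the element $[n]_q=(q^n-1)/\mu$ equals $\prod_{j=1}^{v(n)}\varphi^j(\xi)$. It is thus a unit of $\BB_H$, and its inverse has norm at most $a^{-v(n)}$. This bound grows polynomially in $n$.\smallskip

{\it Step 2. Decompletion.} After an affine change of coordinate, we may assume that $\mathbf D_r=\{|T-1|\leq r\}$ and $a^{1/p}<r_0<r<1$. Let $S$ be affinoid perfectoid over $C$. Adjoining $T^{1/p^\infty}$ gives an affinoid perfectoid $\Z_p$-torsor $\widetilde{\mathbf D}$ over $\mathbf D_r\times S$. It is the rational subset $\{|T^\flat-1|\leq r\}$ of the perfectoid torus over $S$.

Choose $\varpi\in C^\flat$ with $|\varpi|=r$, and put $u=[T^\flat]$ and $z=(u-1)/[\varpi]$. We have $u-1\equiv[T^\flat-1]$ modulo $p$, and $|p|_\rho<r$ for $\rho\in I$. Hence
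\[
\BB_H(\widetilde{\mathbf D})=\widehat{\bigoplus}_{\alpha\in\Z[1/p]\cap[0,1)}\BB_H(S)\langle z\rangle\, u^\alpha.
\]
A generator $\gamma$ of $\Z_p$ acts by $u^\alpha\mapsto[\epsilon^\alpha]u^\alpha$, and $\gamma-1$ computes $\RG(\mathbf D_r\times S,\BB_H)$.

On $\BB_H(S)\langle z\rangle$, the operator $\gamma-1$ is $\mu/[\varpi]$ times an operator of norm $\leq1$. Let $\alpha\neq0$. Then $[\epsilon^\alpha]-1$ divides $\varphi^{-1}(\mu)$ in $W(\cO_{C^\flat})$, and $\xi/[\varpi]$ has norm $<1$. So on the $\alpha$-th summand, $\gamma-1$ has the form $([\epsilon^\alpha]-1)(1+\theta)$ with $\|\theta\|\leq\|\xi/[\varpi]\|<1$. It is invertible, with inverse bounded independently of $\alpha$. Only the summand $\alpha=0$ contributes.\smallskip

{\it Step 3. Integration.} The elements $e_n=[\varpi]^{-n}\prod_{j=0}^{n-1}(u-q^j)$ are monic polynomials in $z$ with coefficients of norm $\leq 1$. They therefore form an orthonormal basis of $\BB_H(S)\langle z\rangle$. A direct computation gives
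\[
(\gamma-1)e_n=\mu\,[n]_q\,[\varpi]^{-1}u\,e_{n-1}\qquad(n\geq1).
\]
Since $u$ is a unit, $\rH^0$ becomes $\BB_H(S)[1/\xi]$ after inverting $\xi$.

Restriction to a radius $r'=|\varpi'|<r$ sends $e_n$ to $[\varpi'/\varpi]^ne'_n$. This exponential decay outweighs the growth of $[n]_q^{-1}$. So the image of the restriction map on $\rH^1$ is killed by $\mu$, which is a unit multiple of $\xi$. The lemma follows.
\end{proof}

\subsection{The realization functor}

Let $\DA(K)$ and $\RigDA(K)$ be the categories of algebraic and rigid-analytic \'etale motives with rational coefficients. Let $\Rig^*\colon\DA(K)\to\RigDA(K)$ be analytification, with right adjoint $\Rig_*$. Let $\rho_\ell\colon \DA(K)\to\D(G)$ be the covariant $\ell$-adic realization. We recall two results on effective motives.

\begin{thm}\label{thm:generation}(Ayoub \cite[Th\'eor\`eme 2.5.35]{Ayo15}, Vezzani \cite{Vez17,Vez18})
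\begin{enumerate}
\item The category $\RigDA^\eff(K)$ is compactly generated by the motives $M(Y^\an)$ of smooth projective $K$-schemes $Y$.
\item Completion of smooth dagger varieties induces a monoidal equivalence $\RigDA^{\dagger,\eff}(K)\simeq\RigDA^\eff(K)$.
\end{enumerate}
\end{thm}

In particular, compact objects of $\RigDA(K)$ are dualizable. This applies to the motive $M(X)$ of a smooth proper $X$.

\begin{lemma}\label{lemma:proper} Let $X$ be smooth and proper over $K$, and put $M=\HH(X,\Q_\ell)$. Then $M$ is bounded, $\rH^j(M)\in\T$ for all $j$, and $M\otimes B\simeq\HH(X,\BB)$.
\end{lemma}
\begin{proof}
For $\ell\neq p$, this is the usual finiteness theorem \cite{Hub}. For $\ell=p$, the finiteness and primitive comparison theorems \cite[Theorem 5.1]{Sch13} show that $M$ has finite-dimensional total cohomology and that $M\otimes C\simeq\HH(X,\widehat\cO)$. The version with a profinite parameter follows by a filtered colimit modulo $p^n$. The filtration of $\BB/\Q_p$ then gives $M\otimes B\simeq\HH(X,\BB)$.

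The $G$-equivariant Hodge--Tate spectral sequence \cite[Theorem 3.20]{Survey} has terms $\rH^i(X,\Omega^n)\otimes_KC(-n)$. It shows that $\rH^j(M)\in\T$.
\end{proof}

\begin{prop}\label{prop:rho} There is a colimit-preserving monoidal functor $\rho\colon\RigDA(K)\to\Mod_B(\D(G))$ with:
\begin{enumerate}
\item a functorial isomorphism of algebras $\rho(M(X)^\vee)\simeq\HH(X,\Q_\ell)\otimes B$ for smooth proper $X$;
\item a monoidal isomorphism $\rho\circ\Rig^*\simeq\rho_\ell\otimes B$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it Step 1. Overconvergent cohomology.} A smooth dagger affinoid $U$ is presented by a shrinking system $(U_h)$ of smooth affinoid neighborhoods. Put
\[
\HH^\dagger(U)=\colim_h\HH(U_h,\BB),
\]
a $B$-algebra in non-negative degrees. A finite family of affinoids forming an \'etale cover of $U$ spreads out to covers of a cofinal system of neighborhoods. Filtered colimits commute with totalizations in non-negative degrees. So $\HH^\dagger$ is an \'etale hypersheaf, and it extends to all smooth dagger varieties.

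The cohomology of the quasi-compact separated diamonds $U_{h,C}^\diamond\times\underline T$ commutes with the colimit in Lemma~\ref{lemma:disc}. Hence $\HH^\dagger$ is invariant under products with the dagger disc. By Theorem~\ref{thm:generation}(2), it extends to a contravariant lax monoidal functor on $\RigDA^\eff(K)$ which sends colimits to limits.

If $X$ is smooth and proper, cover it by finitely many dagger affinoids. Their neighborhoods also cover $X$, and the \v Cech complexes give $\HH^\dagger(X)=\HH(X,\BB)$. By Lemma~\ref{lemma:proper}, this is $\HH(X,\Q_\ell)\otimes B$.\smallskip

{\it Step 2. Monoidality.} For smooth $K$-schemes $Y$, analytification gives a functorial map of algebras
\begin{equation}\label{eq:an}
\RG(Y_{\overline K},\Q_\ell)\otimes B\to\HH^\dagger(Y^\an).
\end{equation}
It is an isomorphism for projective $Y$, by Step 1 and \cite[Theorem 3.7.2]{Hub}. The algebraic K\"unneth formula and Theorem~\ref{thm:generation}(1) now show that $\HH^\dagger$ is monoidal on compact effective motives, with dualizable values.

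Its dual is a covariant monoidal functor which inverts the Tate motive. By the universal property of stabilization \cite{Rob}, it extends to the required functor $\rho$, and (1) holds.

By the universal property of $\DA(K)$, the dual of \eqref{eq:an} extends to a monoidal transformation $\rho\circ\Rig^*\to\rho_\ell\otimes B$. This is an isomorphism on Tate twists of smooth projective motives, which generate $\DA(K)$. This proves (2).
\end{proof}

\section{Finite models in mixed characteristic}

\subsection{Lifting the realization}

In this subsection and the next, $K$ is still topologically finitely generated over $\Q_p$. In particular, we can fix an embedding of abstract fields $K\subset\mathbf C$. We need two more results from the literature.

\begin{thm}\label{thm:Nori}(Nori, see \cite{HMS}; Tubach \cite{Tub}) Let $\mathcal M(K)$ be the Tannakian category of rational Nori motives. The Betti and $\ell$-adic realizations of compact objects of $\DA(K)$ factor through a monoidal functor to $\D^b(\mathcal M(K))$, followed by $t$-exact monoidal functors.
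\end{thm}

\begin{thm}\label{thm:Ayoub}(Ayoub \cite{Ayo20}; see also \cite{Ayo23}) Over a non-archimedean field of mixed characteristic, the de Rham realization of the algebraic motive $\Rig_*\mathbf 1$ has no cohomology in positive degrees.
\end{thm}

Every Nori motive is a successive extension of subquotients of Tate twists of the cohomology of smooth projective varieties. So its $\ell$-adic realization lies in $\T$, by Lemma~\ref{lemma:proper}. Theorem~\ref{thm:Nori} and the universal property of $\D^b(\mathcal M(K))$ give a colimit-preserving monoidal functor
\[
\Nor\colon\DA(K)\to\R\qquad\text{with}\qquad \iota\circ\Nor\simeq\rho_\ell.
\]

\begin{prop}\label{prop:lift} There is an exact lax monoidal functor $F$ from compact objects of $\RigDA(K)$ to perfect $B_0$-modules, with a monoidal isomorphism $F(-)_B\simeq\rho$.
\end{prop}
\begin{proof}
{\it Step 1. A map of coefficient algebras.} Put $A=\Nor(\Rig_*\mathbf 1)$, an algebra in $\R$. The Betti realization is exact and faithful on $\Ind\mathcal M(K)$, and it agrees with the de Rham realization over $\mathbf C$. So Theorem~\ref{thm:Ayoub} implies that $A$ lies in degrees $\leq0$.

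For a rigid motive $\mathfrak M$, the counit of adjunction and Proposition~\ref{prop:rho}(2) give a map
\begin{equation}\label{eq:counit}
\iota\Nor(\Rig_*\mathfrak M)\to\rho(\Rig^*\Rig_*\mathfrak M)\to\rho(\mathfrak M)
\end{equation}
of lax monoidal functors. For $\mathfrak M=\mathbf 1$, it is adjoint to a map of algebras $A\to\Phi B$. Since $A$ lies in degrees $\leq0$, this map factors canonically through $\tau^{\leq0}\Phi B=B_0$.\smallskip

{\it Step 2. Definition of $F$.} We put
\[
F(\mathfrak M)=\Nor(\Rig_*\mathfrak M)\otimes_AB_0.
\]
Then \eqref{eq:counit} induces a map $F(\mathfrak M)_B\to\rho(\mathfrak M)$.

Suppose that $\mathfrak M=\Rig^*\mathfrak N$ with $\mathfrak N$ compact. As $\mathfrak N$ is dualizable, we have $\Rig_*\mathfrak M=\mathfrak N\otimes\Rig_*\mathbf 1$. Hence $F(\mathfrak M)=\Nor(\mathfrak N)\otimes B_0$ is perfect, and $F(\mathfrak M)_B\to\rho(\mathfrak M)$ is an isomorphism. Both properties pass to cones and retracts. By Theorem~\ref{thm:generation}(1), they hold for all compact $\mathfrak M$.
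\end{proof}

\subsection{Topologically finitely generated fields}

\begin{thm}\label{thm:functorial} There is a contravariant functor $N$ from smooth proper rigid-analytic $K$-varieties to algebras in $\D^b(\T)$, with a functorial isomorphism of algebras $\iota N(X)\simeq\HH(X,\Q_\ell)$.
\end{thm}
\begin{proof}
Put $M=\HH(X,\Q_\ell)$ and $F_X=F(M(X)^\vee)$. By Propositions~\ref{prop:rho} and~\ref{prop:lift}, the algebra $F_X$ is perfect over $B_0$, and $(F_X)_B\simeq M\otimes B$. If $\ell\neq p$, then $B_0=B=\Q_\ell$, and we take $N(X)=F_X$. Assume from now on that $\ell=p$.\smallskip

{\it Step 1. Construction.} By adjunction, we have a map of algebras $F_X\to\Phi(M\otimes B)$. Define
\[
N(X)=F_X\times_{\Phi(M\otimes B_\dR)}\Phi(M\otimes B_\dR^+).
\]
This is an algebra in $\R$, functorial in $X$. Since $\Q_p$ is the derived fiber product $B\times_{B_\dR}B_\dR^+$, there is a functorial map of algebras $N(X)\to\Phi M$. On underlying objects,
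\[
N(X)=\operatorname{fib}\big(F_X\to\Phi(M\otimes Q)\big).
\]
In particular, $N(X)$ is bounded below.\smallskip

{\it Step 2. Cohomology.} Recall that $\rH^j(M)\in\T$. By Proposition~\ref{prop:perfect} and Lemma~\ref{lemma:Q} respectively, the natural maps
\begin{align*}
\rH^j(F_X)&\to\Phi^0\big(\rH^j(M)\otimes B\big)=\rH^j(M)\otimes B_0,\\
\rH^j\big(\Phi(M\otimes Q)\big)&\to\Phi^0\big(\rH^j(M)\otimes Q\big)=\rH^j(M)\otimes\Phi^0(Q)
\end{align*}
are isomorphisms. Under them, $F_X\to\Phi(M\otimes Q)$ induces the tensor product of $\rH^j(M)$ with $B_0\to\Phi^0(Q)$. By Lemma~\ref{lemma:Q}, this map is surjective, with kernel $\rH^j(M)$.

Thus $\rH^j(N(X))\to\Phi^0(\rH^j(M))=\rH^j(M)$ is an isomorphism for all $j$. It follows that $N(X)$ lies in $\D^b(\T)$ and that $\iota N(X)\to M$ is an isomorphism.
\end{proof}

\subsection{General fields}

\begin{thm}\label{thm:mixed} Let $K$ be any non-archimedean field of mixed characteristic, let $X$ be a proper rigid-analytic $K$-variety, and let $\ell$ be any prime. Then $\RG(X_C,\Q_\ell)$ has a finite model.
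\end{thm}
\begin{proof}
By Lemma~\ref{lemma:descent}, $X$ is the base change of a proper variety $X'$ over a topologically finitely generated closed subfield $K'\subset K$. Resolution of singularities \cite{Tem} gives a proper hypercovering $X'_\bullet\to X'$ with smooth terms. By $v$-hyperdescent,
\[
\HH(X',\Q_\ell)=\operatorname{Tot}\HH(X'_\bullet,\Q_\ell),
\]
and likewise over $K$.

The cohomology of a smooth proper variety is invariant under extension of algebraically closed non-archimedean fields. For $\ell\neq p$, see \cite[\S4.3]{Hub}. For $\ell=p$, this follows from the Hodge--Tate spectral sequence. So $\HH(X,\Q_\ell)$ is the restriction of $\HH(X',\Q_\ell)$ along $G_K\to G_{K'}$, and we may assume that $K=K'$.

The complex $\HH(X,\Q_\ell)$ lies in degrees $[0,m]$ for some $m$ \cite[Corollary 2.8.3]{Hub}. Theorem~\ref{thm:functorial} gives a cosimplicial object $N(X'_\bullet)$ of $\D^b(\T)$ in non-negative degrees. The partial totalization $\operatorname{Tot}_{m+2}$ is a finite limit, and it agrees with $\operatorname{Tot}$ in degrees $\leq m$. Hence $\tau^{\leq m}\operatorname{Tot}_{m+2}N(X'_\bullet)$ is a finite model.
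\end{proof}

\section{Coefficients invertible on the special fiber}

In this section, $K$ is any non-archimedean field, and $\ell$ is invertible in $\cO_K$.

\subsection{Equivariant perverse sheaves}

For a finite type $k$-scheme $Y$, we use the category $\D^b_c(Y\times_s\eta;\Q_\ell)$ of constructible complexes on Deligne's topos from \cite[Appendices A and B]{HZ}. Its objects are complexes on $Y_{\overline k}$ with a compatible continuous $G$-action. It has a perverse $t$-structure, whose heart we denote by $\Perv_G(Y)$. The forgetful functor to $Y_{\overline k}$ is conservative and $t$-exact, and it commutes with pushforwards.

Pushing forward to a point gives a functor $\RG(Y_{\overline k},-)$ to $\D(G)$, with cohomology in $\Rep G$. We call a perverse sheaf \emph{acyclic} if this complex lies in degree $0$.

\begin{lemma}\label{lemma:basic} If $Y$ is affine, every $P\in\Perv_G(Y)$ is a quotient of an acyclic object.
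\end{lemma}
\begin{proof}
Beilinson's basic lemma \cite[Lemma 3.3]{Bei87} gives an affine open $j\colon U\to Y_{\overline k}$ such that $j_!j^*P\to P$ is surjective and $j_!j^*P$ has cohomology only in degree $0$. The open $U$ descends to an open $U'\subset Y_{k'}$, for a finite separable extension $k'/k$. Let $f\colon U'\to Y$ be the resulting \'etale map. Over $\overline k$, the object $f_!f^*P$ is a direct sum of conjugates of $j_!j^*P$. So $f_!f^*P\to P$ is the required surjection.
\end{proof}

\begin{prop}\label{prop:perverse} Let $Y$ be a separated finite type $k$-scheme, and let $P\in\Perv_G(Y)$. Then $\RG(Y_{\overline k},P)$ has a finite model.
\end{prop}
\begin{proof}
Choose a finite affine open cover of $Y$. For a non-empty set $I$ of indices, let $j_I\colon Y_I\to Y$ be the corresponding intersection. All inclusions between these opens and $Y$ are affine, so their pushforwards are perverse $t$-exact.

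A \emph{diagram} is a family $E_I\in\Perv_G(Y_I)$ with transitive maps $E_I|_{Y_J}\to E_J$ for $I\subset J$. Diagrams form an abelian category. We call a diagram acyclic if all $E_I$ are acyclic.\smallskip

{\it Step 1. Every diagram $E$ is a quotient of an acyclic diagram $E'$.} Let $m_I(E)$ be the limit, over $J\supsetneq I$, of the pushforwards of the $E_J$ to $Y_I$. By descending induction on $|I|$, use Lemma~\ref{lemma:basic} to choose an acyclic $E'_I$ with a surjection
\begin{equation}\label{eq:matching}
E'_I\to E_I\times_{m_I(E)}m_I(E').
\end{equation}
This defines a map of diagrams $E'\to E$.

Adding the sets $J\supsetneq I$ one at a time, in order of decreasing size, writes $m_I(E')\to m_I(E)$ as a composite of base changes of pushforwards of the maps \eqref{eq:matching}. So this map is surjective, and hence so is $E'_I\to E_I$.\smallskip

{\it Step 2. Every diagram has a finite acyclic resolution.} By Artin vanishing, a perverse sheaf on $Y_I$ has cohomology in degrees $[-\dim Y,0]$. Passing to the kernel of a surjection from an acyclic object raises a negative lower bound by one. So the resolution given by Step 1 can be stopped after $\dim Y$ steps.\smallskip

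{\it Step 3. Conclusion.} Resolve the diagram $(P|_{Y_I})$ in this way by $E^\bullet$. The \v Cech complex with terms $\bigoplus j_{I*}(P|_{Y_I})$ resolves $P$. So the total complex $\mathcal Q^\bullet$ with terms $\bigoplus j_{I*}E_I^n$ is a bounded complex of acyclic objects, isomorphic to $P$ in $\D^b(\Perv_G(Y))$.

The functors $\RG(Y_{\overline k},-)$ and $\iota\,\rH^0(Y_{\overline k},-)$ agree on the additive category of acyclic objects. Their exact extensions to bounded complexes therefore agree. Thus $\rH^0(Y_{\overline k},\mathcal Q^\bullet)$ is a finite model.
\end{proof}

\subsection{Nearby cycles}

\begin{thm}\label{thm:invertible} Let $X$ be a smooth, separated, quasi-compact rigid-analytic $K$-variety. Then $\RG(X_C,\Q_\ell)$ has a finite model.
\end{thm}
\begin{proof}
We may assume that $X$ has pure dimension $d$. Choose an admissible formal model. Its special fiber $Y$ is separated and of finite type. By \cite[Appendices A.3 and B.2]{HZ}, the nearby cycles $\mathrm R\Psi\Q_\ell$ lie in $\D^b_c(Y\times_s\eta;\Q_\ell)$, and
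\[
\RG(X_C,\Q_\ell)\simeq\RG(Y_{\overline k},\mathrm R\Psi\Q_\ell)\quad\text{in }\D(G).
\]

The complex $\mathrm R\Psi\Q_\ell[d]$ is perverse. Indeed, this can be checked locally on $Y$ and over $\cO_C$. There Elkik's algebraization \cite{Elk} and Huber's comparison \cite[Theorem 3.5.13]{Hub} identify it with algebraic nearby cycles, which are perverse $t$-exact \cite[\S4]{HS}. Now apply Proposition~\ref{prop:perverse}.
\end{proof}

If $K$ has equal characteristic, every $\ell\neq\operatorname{char}K$ is invertible in $\cO_K$. So Theorems~\ref{thm:mixed} and~\ref{thm:invertible} together prove Theorem~\ref{intro-1}.

\section{Questions}

Let $K$ be topologically finitely generated over $\Q_p$. Lemma~\ref{lemma:Q} gives $\Phi^i(\Q_p)\simeq\Phi^i(B)$ for $i\geq2$. Our argument uses the geometry of $X$ to avoid these groups.

\begin{question1} Is $\Phi^i(\Q_p)=0$ for all $i\geq2$? Equivalently, is $\D^b(\T)\to\D(G)$ fully faithful for $\ell=p$?
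\end{question1}

Rational coefficients enter through both the period rings and the motives.

\begin{question1} Let $X$ be smooth and proper over a non-archimedean extension of $\Q_p$. Is $\RG(X_C,\Z_p)$ represented by a bounded complex of continuous representations on finitely generated $\Z_p$-modules?
\end{question1}

\appendix

\section{Fields of definition}

The next lemma is a form of the spreading out theorem of Conrad--Gabber (see \cite[\S13]{BMS}). We include the argument because we need to control the residue field.

\begin{lemma1}\label{lemma:descent} Let $K$ be a non-archimedean extension of $\Q_p$. Every proper rigid-analytic $K$-variety $X$ is the base change of a proper rigid-analytic variety over a topologically finitely generated closed subfield of $K$.
\end{lemma1}
\begin{proof}
Choose an admissible formal model $\mathcal X$ of $X$. It is proper over $\cO_K$. Its special fiber descends to a proper scheme $Y_0$ over a finitely generated subfield $k_0\subset k$. Lifting a separating transcendence basis and applying Hensel's lemma gives a Cohen ring $W\subset\cO_K$ of $k_0$. Its fraction field is topologically finitely generated.

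Let $\mathcal Y$ be the miniversal formal deformation of $Y_0$, over $R=P/J$ with $P=W[[x_1,\dots,x_n]]$. Put $T^i=\Ext^i(L_{Y_0/k_0},\cO_{Y_0})$. The relative tangent space of $P$ is $T^1$, and the obstruction map $(J/\mathfrak m_PJ)^\vee\to T^2$ is injective.\smallskip

{\it Step 1. Versality holds for arbitrary residue fields.} Let $S'\to S$ be a surjection of Artinian local $W$-algebras of residue characteristic $p$, whose kernel $I$ is killed by $\mathfrak m_{S'}$. Let $f\colon R\to S$ be a local $W$-algebra map, and let $Y'$ be a deformation of $f^*\mathcal Y$ over $S'$. We show that $Y'$ is induced by a lift of $f$.

By flat base change and \cite{Ill}, the obstruction to deforming $f^*\mathcal Y$ lies in $T^2\otimes_{k_0}I$. When it vanishes, the deformations form a torsor under $T^1\otimes_{k_0}I$.

Choose any lift $P\to S'$. It defines an element of $(J/\mathfrak m_PJ)^\vee\otimes_{k_0}I$ whose image in $T^2\otimes_{k_0}I$ is the obstruction. This image is zero, because $Y'$ exists. So the lift factors through $R$. Changing the images of the $x_i$ by elements of $I$, we can arrange that it induces $Y'$.\smallskip

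{\it Step 2. Conclusion.} Each ring $\cO_K/p^m$ is a filtered union of Artinian local $W$-subalgebras, and $\mathcal X/p^m$ descends to one of them. So Step 1 applies successively to $\cO_K/p\to k$ and to the maps $\cO_K/p^{m+1}\to\cO_K/p^m$. It produces a continuous map $R\to\cO_K$ inducing $\mathcal X$.

This map factors through $\cO_{K'}$, where $K'$ is the closed subfield generated by $W$ and the images of the $x_i$. The generic fiber of $\mathcal Y\widehat\otimes_R\cO_{K'}$ is the required variety.
\end{proof}

\end{document}
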